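\documentclass[paper]{JHEP3}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\c{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\L{\Lambda}
\def\m{{\cal M}}
\def\mc{{\cal M}_c}
\def\X{{\cal X}}
\def\g{{\mathfrak g}}
\def\ch{{\rm ch}}
\def\res{{\rm res}}

\title{The Fifth Cohomology of Quantum Modified Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We prove that a smooth quantum modified moduli space $\m$, defined by any number of independent constraints, is 4-connected. If the constraints respect the usual matching of dynamical scales, $\m$ also carries an integral class of period one on the five-sphere attached to each $SU(2)$ stratum. For a simple gauge group this class generates $H^5(\m,\Z)\simeq\Z$, so there is exactly one Wess-Zumino-Witten term up to its level. The proof combines 't~Hooft anomalies with the Hodge-Riemann relations and needs no case analysis. The $SU(6)$ theory previously reported to have trivial $H^5$ is shown to have $\pi_5(\m)=\Z$.}

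\begin{document}

\section{Introduction}

The classical moduli space $\mc$ of an $N=1$ gauge theory without superpotential is a cone in $\c^n$, cut out by the relations $c_a(x)=0$, $a=1,\dots,r$, among the basic gauge invariants $x_1,\dots,x_n$. When the matter and the adjoint have equal Dynkin indices and there is no Coulomb branch, these relations acquire corrections involving the dynamical scale $\L$. The cone is then replaced by a quantum modified moduli space (QMMS) $\m$ \cite{sei}. Grinstein and Nolte listed the theories of this kind with a simple gauge group \cite{gn1,gn2}. The groups $\pi_2(\m)$ and $\pi_3(\m)$ govern vortices and skyrmions. When $\pi_4(\m)=0$, a nonzero class in $H^5(\m)$ gives a Wess-Zumino-Witten (WZW) term \cite{wit}.

The homotopy type of $\m$ was found by Manohar for $Sp(2N)$ with $2N+2$ fundamentals \cite{man}, and by Dubovsky and Gorbunov for SQCD \cite{dg}. In both families $\pi_5(\m)=\Z$. The only general result we know of is due to Dotti \cite{dot}, who showed that $\m$ is 4-connected when $r=1$. This leaves open the theories with several constraints, and it does not decide whether $H^5(\m)$ vanishes. Manohar had suggested that a WZW term is inherited from the $SU(2)$ theory with four doublets, reached by Higgs mechanism. However, the five-sphere of that theory could become trivial in the larger space. Indeed, \cite{dot} reports a 5-connected QMMS with gauge group $SU(6)$, and concludes that the theories seem to need separate treatment.

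In this paper we answer both questions. The hypotheses (Q1)--(Q4) are stated in Section \ref{strat}. The first three describe a smooth QMMS, and the fourth is a weak form of scale matching.
\begin{itemize}
\item For any $r$, the space $\m$ is 4-connected, and $\pi_5(\m)$ is generated by one sphere $\delta_i$ for each $SU(2)$ stratum (Theorem \ref{conn}).
\item Under (Q4), there is a class $\omega\in H^5(\m,\Z)$ with $\omega(\delta_i)=1$ for all $i$. If the gauge group is simple, $H^5(\m,\Z)=\Z\,\omega$ (Theorem \ref{main}).
\item For a single invariant constraint, and for the two infinite families with several constraints, (Q4) is automatic and $\pi_5(\m)=\Z$ (Corollary \ref{cor}).
\item The $SU(6)$ theory of \cite{dot} also has $\pi_5(\m)=\Z$, so it is not 5-connected.
\end{itemize}

The first item follows from the stratification found in \cite{dot} and from known results on Milnor fibers \cite{ham,ds,mpt,sai}. The second is our main result. We cut $\m$ down to six dimensions and compactify it. The obstruction to the existence of $\omega$ is then a primitive algebraic class $\gamma$, supported on a nodal divisor at infinity. Classes of this sort are familiar from the theory of nodal varieties with defect (see, e.g., \cite{klo}). Here the 't~Hooft anomalies compute $\gamma^2$ exactly. Scale matching gives $\gamma^2\geq0$, whereas Hodge theory gives $\gamma^2<0$ unless $\gamma=0$.

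Section \ref{strat} describes $\m$ near the $SU(2)$ strata. Section \ref{low} treats the low homotopy groups. Section \ref{five} contains the main theorem and its applications, and Section \ref{conc} the conclusions. The general theorems that we use are stated in the appendix.

\section{The $SU(2)$ strata and their quantum smoothing}\label{strat}

Let $G$ be the complexified gauge group, assumed connected and semisimple, and let $\g$ be its Lie algebra. Let $V$ be the matter representation and $\pi:V\to\mc=V/\!/G$ the quotient map. We keep the compact names for complex groups. The Dynkin index is normalized to $1$ on the fundamental of $SU(N)$, and ${\bf 2}$, ${\bf 3}$ denote the doublet and triplet of $SU(2)$. Cohomology has rational coefficients unless stated otherwise.

\begin{theorem}[Luna, Schwarz \cite{lun,sch}]\label{luna}
\begin{enumerate}
\item $\mc$ is a finite union of strata, labelled by the conjugacy classes of unbroken subgroups. Each stratum is a connected complex manifold. The complement of the principal stratum $\Sigma_0$ is the union of the closures of the subprincipal strata $\Sigma_i$, $i\geq1$.
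\item Let $\phi$ be a D-flat point with unbroken group $L$, and let $W$ be an $L$-invariant complement to $\g\phi$ in $V$. A neighborhood of $\pi(\phi)$ in $\mc$ is isomorphic to a neighborhood of $0$ in $W/\!/L$. Their preimages in $V$ and in $G\times_LW$ are equivariantly isomorphic.
\end{enumerate}
\end{theorem}

By a smooth QMMS we mean the following data. Put $d=\dim V-\dim G$.
\begin{description}
\item[(Q1)] The gauge anomaly cancels: ${\rm tr}_V\,\xi^3=0$ for all $\xi\in\g$. The gauge group is completely broken on $\Sigma_0$. On each $\Sigma_i$, $i\geq1$, it is broken to a subgroup $L_i\simeq SU(2)$, with $W=4\cdot{\bf 2}+\text{singlets}$.
\item[(Q2)] The relations among the $x_k$ are generated by $r=n-d$ weighted homogeneous polynomials $c_a(x)$. The weights of $x_k$ and $c_a$ are their mass dimensions $w_k$ and $e_a$.
\item[(Q3)] The quantum constraints $c_a(x,\L)$ are weighted homogeneous polynomials, with $\L$ of weight one, and $c_a(x,0)=c_a(x)$. The matrix $\partial c_a/\partial x_k$ has rank $r$ on $\m=\{x\,|\,c_a(x,1)=0\}$.
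\end{description}
For the theories of \cite{gn1,gn2}, the statement about strata in (Q1) is Theorem 2 of \cite{dot}, and (Q2) is the presentation given in \cite{gn1,gn2}. The rank condition says that the quantum correction removes all singularities. For an invariant constraint $c(x)=\L^{e}$ it follows from Euler's identity.

We write $\X=\{c_a(x,\L)=0\}\subset\c^{n+1}$. This is a complete intersection of dimension $d+1$. Its fiber over $\L=0$ is $\mc$, and rescaling gives $\X\setminus\mc\simeq\m\times\c^*$.

The classical moduli space of $SU(2)$ with four doublets is the Pfaffian cone
\[
C=\{q(z)=0\}\subset\c^6,\qquad q=z_1^2+\dots+z_6^2 .
\]
Its link $K$ is a circle bundle over the quadric $Gr(2,4)$. Let $\sigma'$ and $\sigma''$ be the classes of the two families of planes in $Gr(2,4)$, with $\sigma'$ the second Chern class of the universal quotient bundle. Then $\sigma'^2=\sigma''^2=1$, $\sigma'\sigma''=0$, and $\sigma'+\sigma''$ is the square of the hyperplane class. It follows that $H^j(K)=\Q$ for $j=0,4,5,9$, and that the other groups vanish.

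The doublet bundle on $K$ is the pullback of the quotient bundle, so $H^4(K)$ is generated by
\[
\sigma=\ch_2({\bf 2})=-\sigma'|_K=\sigma''|_K .
\]
An isotropic three-plane $\Pi\subset C$ therefore has class $\pm\sigma$, according to its family. For a representation $R$ of $SU(2)$, the class $\ch_2(R)$ is $\sigma$ times the index of $R$.

Consider the smoothings
\[
N_\ell=\{q(z)=\L^\ell\}\subset\c^7,\qquad \ell\geq1 .
\]
For $\L>0$, the real points of a fiber form a five-sphere $\delta$, the {\em vanishing sphere}.

\begin{lemma}\label{local}
\begin{enumerate}
\item $N_\ell$ is a rational homology manifold.
\item Let $\Pi,\Pi'\subset C$ be three-planes with $\Pi\cap\Pi'=0$. They have opposite classes on $K$, and their intersection number in $N_\ell$ is $1/\ell$.
\item For one orientation of $\delta$, every $a\in H^5(N_\ell\setminus C)$ has residue $\res\,a=\ell\,a(\delta)\,\sigma$ along $C\setminus0$.
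\end{enumerate}
\end{lemma}

\begin{proof}
The monodromy eigenvalues of $q(z)-\L^\ell$ are the $\ell$-th roots of unity other than $1$. Its link is therefore a rational homology sphere \cite{mil}, which is statement 1.

Disjoint planes in $Gr(2,4)$ belong to opposite families. The projection $\varphi:N_\ell\to N_1=\c^6$ has degree $\ell$ and is totally ramified along $C$. Hence $\varphi^*\Pi=\ell\,\Pi$ and $\ell^2\,\Pi\cdot\Pi'=\ell$. This gives statement 2.

By statement 1 and the Gysin sequence, $\res:H^5(N_\ell\setminus C)\to H^4(K)$ is an isomorphism. For $\ell=1$, the class with residue $[\Pi]$ is the linking number with $\Pi$. Since $\Pi$ contains no nonzero real vector, the real ball bounded by $\delta$ meets $\Pi$ once, transversally. This proves statement 3 for $\ell=1$. Pulling back by $\varphi$ preserves the period and multiplies the residue by $\ell$.
\end{proof}

We always give $\delta$ this orientation.

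By Theorem \ref{luna} and (Q1), $\mc$ is locally $C\times\c^{d-5}$ along $\Sigma_i$. Thus ${\rm Sing}\,\mc=\mc\setminus\Sigma_0$ has codimension five. A flat deformation of a hypersurface germ is again a hypersurface. The Morse lemma with parameters then puts $\X$ in the local form
\begin{equation}\label{morse}
q(z)=f(s,\L),\qquad f(s,0)=0,
\end{equation}
where $s$ are coordinates along $\Sigma_i$. As $\m$ is smooth, $f$ is not identically zero, and we can write $f=\L^{\ell_i}u$ with $u(s,0)\not\equiv0$.

Call a point of $\Sigma_i$ {\em good} if $u(s,0)\neq0$ there. Near a good point, rescaling $z$ gives $\X\simeq N_{\ell_i}\times\c^{d-5}$. The good points are the complement of a proper analytic subset of $\Sigma_i$, so they form a connected set. Hence the order $\ell_i$ and the class $\delta_i\in H_5(\m,\Z)$ of the vanishing sphere depend only on $i$.

Let $\mu_i$ be the index of $V$ as a representation of $L_i$. By (Q1),
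\begin{equation}\label{char}
V\oplus{\bf 3}\;\simeq\;\g\oplus4\cdot{\bf 2}\qquad\text{under $L_i$, up to singlets,}
\end{equation}
so $\mu_i$ is also the index of $\g$. For simple $G$ we have $\mu_i=\nu_i\mu$, where $\mu=\mu_{adj}$ and $\nu_i$ is the embedding index of $L_i$.

Physically, (\ref{morse}) is Seiberg's constraint for the unbroken $SU(2)$. Its right side is the one-instanton factor of that group, which coupling matching makes proportional to $\L^{\mu_i}$ \cite{cm}. We need only half of this statement:
\begin{description}
\item[(Q4)] $\ell_i\geq\mu_i$ for every $i\geq1$.
\end{description}
For simple $G$ the constraints depend on $\L$ through $\L^\mu$, so $\ell_i$ is a multiple of $\mu$. Condition (Q4) then restricts only the strata with $\nu_i>1$.

As an example, take $SU(2)\times SU(2)$ with matter $(2,2)+2(2,1)+2(1,2)$. The invariants are $T,B_1,B_2$, of weight two, and a $2\times2$ matrix $M$, of weight three. Up to normalizations, the quantum constraint is \cite{gn2}
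\begin{equation}\label{moose}
\det M-TB_1B_2=\L^4(B_1+B_2).
\end{equation}
The $SU(2)$ strata are the $B_1$, $B_2$ and $T$ axes, with $\mu_i=4,4,8$. On the first two, $\ell_i=4$. On the third, $\ell_i=8$, because
\[
TB_1B_2+\L^4(B_1+B_2)=T\,(B_1+\L^4/T)(B_2+\L^4/T)-\L^8/T .
\]

The group $H_5$ of (\ref{moose}) can be found directly. Let $g$ be a polynomial on $\c^k$ with smooth zero set. In the variety $\{uv=g\}$, the divisor $u=0$ is $\{g=0\}\times\c$ and its complement is $\c^k\times\c^*$. The Gysin sequence gives $\tilde H_j(\{uv=g\},\Z)=\tilde H_{j-2}(\{g=0\},\Z)$. Using this twice, we get
\[
H_5(\m,\Z)=H_1(\{TB_1B_2+B_1+B_2=0\},\Z).
\]
Removing the line $B_1=B_2=0$ from this surface leaves $(\c^*)^2$, and a loop around the line has class $(1,1)$. Hence $H_5(\m,\Z)=\Z$. This example will be used again in Section \ref{five}.

\section{Computing $\pi_j(\m)$ for any number of constraints}\label{low}

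Adding a gauge singlet multiplies $\m$ by $\c$, so we may assume $d\geq6$. Choose a degree such that the polynomials in $(x,\L)$ of that weighted degree embed the weighted projective space in an ordinary one. For $k=5,6$, let $\X_k$ be the intersection of $\X$ with $d-k$ generic polynomials of that degree. Let ${\cal C}_k$ and $\m_k$ be its fibers over $\L=0$ and $\L=1$. Both have dimension $k$.

Bertini's theorem and a dimension count give the following facts.
\begin{itemize}
\item $\m_k$ and ${\cal C}_k\cap\Sigma_0$ are smooth.
\item ${\cal C}_5$ is smooth away from the origin.
\item The singular set of ${\cal C}_6\setminus0$ is a finite union of $\c^*$-orbits $O_p$. Each is a transversal intersection with some $\Sigma_i$ at good points, and every $\Sigma_i$, $i\geq1$, occurs.
\end{itemize}
We write $\ell_p,\mu_p,\delta_p$ for the data of the stratum containing $O_p$. Transversally to $O_p$, the family $\X_6$ is $N_{\ell_p}$. Since $\m_k$ is a generic linear section of $\m$, the Lefschetz theorem gives
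\begin{equation}\label{lef}
\pi_j(\m,\m_k)=0\qquad\text{for }j\leq k .
\end{equation}

\begin{theorem}\label{conn}
Under {\rm (Q1)--(Q3)}, $\m$ is 4-connected, and $\pi_5(\m)=H_5(\m,\Z)$ is generated by the spheres $\delta_i$.
\end{theorem}

\begin{proof}
The cone ${\cal C}_5$ is an isolated complete intersection singularity. By weighted homogeneity, $\m_5$ is its Milnor fiber, so it is a bouquet of five-spheres by Hamm's theorem. By (\ref{lef}), $\m$ is 4-connected, and the Hurewicz theorem gives $\pi_5(\m)=H_5(\m,\Z)$. Also $H_5(\m,\Z)=H_5(\m_6,\Z)$.

For the generators we use the argument of \cite{ds,mpt,sai}. Let ${\mathbb F}$ be a field, and let $\Phi$ be the complex of vanishing cycles of $\L$ on $\X_6$ with coefficients in ${\mathbb F}$. Its stalk at the origin computes $\tilde H^*(\m_6,{\mathbb F})$. Away from the origin it is a rank one local system on the curves $O_p$, placed in degree five.

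Since $\X_6$ is a complete intersection, $\Phi[6]$ is perverse. Hence $H^5_{\{0\}}(\Phi)=0$, and the degree five stalk at the origin injects into $\bigoplus_pH^0(O_p,{\cal H}^5\Phi)$. This map is evaluation on the spheres $\delta_p$. So the finitely generated group $H_5(\m,\Z)/\langle\delta_i\rangle$ has no nonzero homomorphism to any field, and it must vanish.
\end{proof}

\section{Computing $H^5(\m)$ from the anomalies}\label{five}

Let $Y=(\X_6\setminus0)/\c^*$, a projective variety of dimension six, and let $D\subset Y$ be the divisor $\L=0$. Because $\L$ has weight one, $Y\setminus D=\m_6$, and $D$ has class $h=c_1({\cal O}(1))$.

The orbits $O_p$ give the nodes $p$ of $D$. Let $Y^\circ$ and $D^\circ$ be the complements of the nodes. They are smooth orbifolds, and we integrate over them with the usual orbifold weights. Near $p$, the pair $(Y,D)$ is the quotient of $(N_{\ell_p},C)$ by the stabilizer of $O_p$ in $\c^*$, whose order we call $m_p$.

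By Lemma \ref{local}.1, $Y$ is a rational homology manifold and $H^j(Y^\circ)=H^j(Y)$ for $j\leq10$. The inclusion $\iota:D^\circ\to Y^\circ$ therefore gives an exact sequence
\begin{equation}\label{gysin}
H^5(\m)=H^5(\m_6)\xrightarrow{\ \res\ }H^4(D^\circ)\xrightarrow{\ \iota_*\ }H^6(Y).
\end{equation}
For $\beta\in H^4(D^\circ)$, define $\beta_p\in\Q$ by $\beta|_K=\beta_p\,\sigma$ in the chart at $p$. Lemma \ref{local}.3 says that
\begin{equation}\label{period}
(\res\,a)_p=\ell_p\,a(\delta_p).
\end{equation}
As $H^1(K)=H^2(K)=0$, the class $h$ has a unique compactly supported lift $\hat h\in H^2_c(D^\circ)$. Put
\[
\langle\beta,\beta'\rangle=\int_{D^\circ}\hat h\,\beta\,\beta' .
\]
It can be computed by restricting $\beta\beta'$ to a divisor of class $h$ that misses the nodes.

\begin{lemma}\label{inter}
For all $\beta,\beta'\in H^4(D^\circ)$,
\[
\iota_*\beta\cdot\iota_*\beta'=\langle\beta,\beta'\rangle-\sum_p\frac{\beta_p\,\beta'_p}{m_p\,\ell_p}.
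\]
\end{lemma}

\begin{proof}
In the chart at $p$, choose generic planes $\Pi$ and $\Pi'$ of classes $\sigma$ and $-\sigma$. They meet only at the origin. Represent $\beta$ and $\beta'$ by locally finite rational 6-cycles of $D^\circ$ that equal $\beta_p\Pi$ and $-\beta'_p\Pi'$ near each $p$, averaged over the stabilizer. Take them in general position elsewhere. Their closures in $Y$ represent $\iota_*\beta$ and $\iota_*\beta'$.

The two closures meet at the nodes and along a compact 2-cycle of $D^\circ$ dual to $\beta\beta'$. Along this 2-cycle, the excess bundle of the intersection in $Y$ is the normal bundle ${\cal O}(1)$ of $D$. Its contribution is therefore $\langle\beta,\beta'\rangle$. By Lemma \ref{local}.2, the node $p$ contributes $-\beta_p\beta'_p/\ell_p$ in its chart, and this must be divided by $m_p$.
\end{proof}

The gauge theory enters through the next lemma, which is a geometric form of anomaly matching for the $U(1)$ that rescales all the fields. Over $D^\circ$ the group $G$ acts freely, so each representation of $G$ defines a bundle there. Set
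\begin{equation}\label{alpha}
\alpha=\ch_2(V)+\frac{h^2}{6}\Big(\dim V-\sum_kw_k^3+\sum_ae_a^3\Big)\in H^4(D^\circ).
\end{equation}
Since $h$ vanishes on the links, $\alpha_p=\mu_p$.

\begin{lemma}\label{anom}
We have $h\alpha=0$ in $H^6(D^\circ)$, and for all $\beta\in H^4(D^\circ)$,
\[
\langle\alpha,\beta\rangle=\sum_p\frac{\beta_p}{m_p}.
\]
\end{lemma}

\begin{proof}
Let $\hat G=G\times\c^*$ act on $U=\pi^{-1}({\cal C}_6\setminus0)\subset V$, and let $U^\circ$ be the part lying over $D^\circ$. Then $H^*_{\hat G}(U^\circ)=H^*(D^\circ)$. Consider the complex of $\hat G$-equivariant bundles on $U$
\begin{equation}\label{cx}
0\to\g\to V\otimes{\cal O}(1)\xrightarrow{\ dx\ }\bigoplus_k{\cal O}(w_k)\xrightarrow{\ dc\ }\bigoplus_a{\cal O}(e_a)\to0,
\end{equation}
whose first map is the infinitesimal gauge transformation. It is exact on $U^\circ$, where both $V/\g\phi$ and $\ker dc$ are the tangent space of $\Sigma_0$.

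The classes $\ch_1(V)$ and $\ch_3(\g)$ vanish because $G$ is semisimple, and $\ch_3(V)$ vanishes by (Q1). The alternating sum of the $\ch_3$'s in (\ref{cx}) is therefore $h\alpha\in H^6_{\hat G}(U)$. Exactness gives $h\alpha=0$ on $D^\circ$. It also gives a lift of $h\alpha$ to $H^6_{\hat G}(U,U^\circ)$, namely the relative Chern character of (\ref{cx}). We show that this lift is a sum of identical local terms.

Let $U_p$ be the preimage of a small conical neighborhood of $p$ in $D$. By Theorem \ref{luna}.2, $H^*_{\hat G}(U_p)$ is a subspace of $H^*(BSU(2))$, so it vanishes in degrees five and six. Excision then gives
\[
H^6_{\hat G}(U,U^\circ)\simeq\bigoplus_pH^5(K_p),\qquad
H^6_{\hat G}(U)\simeq H^6_{\hat G}\Big(U,\bigcup_pU_p\Big)\simeq H^6_c(D^\circ),
\]
where $K_p$ is the orbifold link of $p$. Under the second identification, $h\alpha$ becomes $\hat h\alpha$. Up to a fixed sign, the natural map from the first group to the second is the coboundary $\partial:\bigoplus_pH^5(K_p)\to H^6_c(D^\circ)$.

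Now restrict (\ref{cx}) to the Luna slice at $p$. The broken generators cancel against the eaten fields. The singlets cancel against the coordinates along $\Sigma_i$. The remaining $r-1$ superfluous coordinates cancel against $r-1$ of the constraints. After these exact pieces are removed, what is left is the complex
\[
{\mathfrak{sl}}_2\to4\cdot{\bf 2}\to\c^6\to\c
\]
of the $SU(2)$ theory. So in every chart the relative Chern character is one and the same class $\eta\in H^5(K)$, independent of the theory.

It follows that $\hat h\alpha=\pm\sum_p\partial\eta$. Multiplying by $\beta$ and using Stokes' theorem, we obtain
\[
\langle\alpha,\beta\rangle=\lambda\sum_p\frac{\beta_p}{m_p},\qquad \lambda=\pm\int_K\eta\,\sigma ,
\]
with a universal constant $\lambda$.

We compute $\lambda$ in the theory $G=SU(2)$, $V=4\cdot{\bf 2}+{\bf 1}$. It has $d=6$, six invariants of weight two, one of weight one, and a constraint of weight four. There is one node, with $m_p=1$ and $\mu_p=4$. If $\pm y$ are the Chern roots of ${\bf 2}$, then (\ref{alpha}) gives $\alpha=4y^2+4h^2$.

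The divisor on which the singlet vanishes has class $h$ and misses the node. It is $Gr(2,4)$, with generic stabilizer of order two. On it, ${\bf 2}\otimes{\cal O}(1)$ is the quotient bundle, so $\sigma'=h^2-y^2$ and $\sigma'+\sigma''=4h^2$. Hence $\alpha=2(\sigma''-\sigma')$ and $\langle\alpha,\alpha\rangle=\frac12\cdot8=4$. Since $\alpha_p/m_p=4$, we find $\lambda=1$.
\end{proof}

Put $\gamma=\iota_*\alpha\in H^6(Y)$. Lemmas \ref{inter} and \ref{anom}, which use only (Q1)--(Q3), combine into the sum rule
\begin{equation}\label{sum}
\gamma\cdot\iota_*\beta=\sum_p\frac{\beta_p}{m_p}\Big(1-\frac{\mu_p}{\ell_p}\Big)\qquad\text{for all }\beta\in H^4(D^\circ).
\end{equation}

\begin{theorem}\label{main}
Assume {\rm (Q1)--(Q4)}, with any number of constraints.
\begin{enumerate}
\item $\ell_i=\mu_i$ for all $i$, and there is a unique $\omega\in H^5(\m,\Z)$ with $\omega(\delta_i)=1$ for all $i$.
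\item If $G$ is simple, then $H^5(\m,\Z)=\Z\,\omega$ and $\pi_5(\m)\simeq\Z\oplus{\cal T}$. Here ${\cal T}$ is a finite group, generated by the differences $\delta_i-\delta_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
The class $\alpha$ is a polynomial in Chern classes of algebraic bundles. So $\gamma$ is the class of an algebraic cycle and has Hodge type $(3,3)$. It is primitive, because $h\gamma=\iota_*(h\alpha)=0$ in $H^8(Y^\circ)=H^8(Y)$. By the Hodge-Riemann relations, $\gamma^2\leq0$, with equality only if $\gamma=0$.

On the other hand, (\ref{sum}) with $\beta=\alpha$ reads
\[
\gamma^2=\sum_p\frac{\mu_p}{m_p}\Big(1-\frac{\mu_p}{\ell_p}\Big),
\]
and every term is nonnegative by (Q4). Hence $\gamma=0$, and $\ell_p=\mu_p$ for all $p$.

By (\ref{gysin}), there is a class $\omega\in H^5(\m)$ with $\res\,\omega=\alpha$. By (\ref{period}), $\omega(\delta_p)=\mu_p/\ell_p=1$. Theorem \ref{conn} gives $H^5(\m,\Z)={\rm Hom}(H_5(\m,\Z),\Z)$, and the $\delta_i$ generate $H_5(\m,\Z)$. So $\omega$ is integral and unique. This proves statement 1.

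Now let $G$ be simple. Pull a class $a\in H^5(\m)$ back to $\X\setminus\mc\simeq\m\times\c^*$, and take its residue along $\Sigma_0$. By Lemma \ref{local}.3, the residue determines all the periods $a(\delta_i)$. So $H^5(\m)$ injects into $H^4(\Sigma_0)$, and it suffices to show that $H^4(\Sigma_0)=\Q$.

The cone $\mc$ is a contractible complete intersection, and $\mc\setminus\Sigma_0$ has codimension five. Perversity of its shifted constant sheaf gives $H^j(\Sigma_0)=0$ for $1\leq j\leq3$. Let $Z=V\setminus\pi^{-1}(\Sigma_0)$ have codimension $k$. Its equivariant local cohomology $H^j_{G,Z}(V)$ vanishes for $j<2k$ and is nonzero for $j=2k$. It fits in the exact sequence
\[
H^{j-1}(\Sigma_0)\to H^j_{G,Z}(V)\to H^j(BG)\to H^j(\Sigma_0)\to H^{j+1}_{G,Z}(V).
\]
Since $H^2(BG)=0$, we have $k\neq1$. The group $H^4(BG)=\Q\,\ch_2(V)$ injects into $H^4(\Sigma_0)$, because $\ch_2(V)$ restricts to $\mu_i\sigma\neq0$ on a link. Thus $k\neq2$. So $k\geq3$, and $H^4(\Sigma_0)=H^4(BG)=\Q$.

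Consequently $H_5(\m,\Z)$ has rank one. It splits as $\Z\delta_1\oplus\ker\omega$, and $\ker\omega$ is finite and generated by the $\delta_i-\delta_j$.
\end{proof}

In many theories, (Q4) does not have to be assumed.

\begin{corollary}\label{cor}
Let $G$ be simple, assume {\rm (Q1)--(Q3)}, and let the constraints depend on $\L$ through $\L^\mu$. In each of the following cases there is a single $SU(2)$ stratum, {\rm (Q4)} holds, and $\pi_5(\m)=\Z$:
\begin{enumerate}
\item[(a)] $\m$ is defined by one invariant constraint $c(x)=\L^\mu$;
\item[(b)] $G=Sp(2N)$ with an antisymmetric tensor and four fundamentals;
\item[(c)] $G=SU(N)$ with an antisymmetric tensor, its conjugate and two flavors.
\end{enumerate}
\end{corollary}

\begin{proof}
It is enough to show that every $\nu_i$ equals one. Then (Q4) holds. Moreover, the $SU(2)$ subgroups of embedding index one are all conjugate \cite{dyn}, so there is one stratum and ${\cal T}=0$.

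In case (a), $c=q(z)$ in suitable coordinates near $\Sigma_i$, so $\ell_i=\mu$. The singular set of $\mc$ has codimension six in $\c^n$, so its complement has $H^6=0$. By the Gysin sequence, $\ch_2(V)\in H^4(\Sigma_0)$ is the residue of a class on $\c^n\setminus\mc$. Let $a$ be the restriction of this class to $\m$. Lemma \ref{local}.3 with $\ell=1$ gives $a(\delta_i)=\mu_i$.

Now take $\beta=\res\,a$ in (\ref{sum}). Then $\iota_*\beta=0$ and $\beta_p=\mu\mu_p$, so
\[
0=\sum_p\frac{\mu\,\mu_p}{m_p}\,(1-\nu_p).
\]
No term is positive, so all $\nu_p=1$.

In cases (b) and (c), let $\chi(t)$ be the character of the fundamental representation restricted to $L_i$. In both cases the character of $V-\g$ is $4\chi(t)-\chi(t^2)$ plus a constant. By (\ref{char}), it must equal $4(t+t^{-1})-(t^2+t^{-2})$ plus a constant. Comparing leading terms shows that the fundamental consists of one doublet and singlets. Hence $\nu_i=1$.
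\end{proof}

The other theories with several constraints in \cite{gn1,gn2} arise from s-confining theories by removing a flavor. On a stratum of embedding index $\nu$, the parent theory flows to $SU(2)$ with matter of index $4+2\nu$. If one uses the physical criterion that s-confining theories flow only to s-confining theories \cite{css}, this index must be six. Then $\nu=1$, and the conclusion of the corollary holds for these theories too.

Hypothesis (Q4) cannot be dropped from Theorem \ref{main}. Replace the right side of (\ref{moose}) by $\L^4(T+B_1+B_2)$, a modification that violates the flavor symmetry. The new variety is smooth and satisfies (Q1)--(Q3), but now $\ell_i=4$ on all three axes. For $a\in H^5(\m)$, the sum rule with $\beta=\res\,a$ shows that $a$ vanishes on the sphere of the $T$ axis. The equation is symmetric in $T,B_1,B_2$, so $a$ vanishes on all three spheres. Thus $H^5(\m)=0$. The mere presence of an $SU(2)$ stratum does not guarantee a WZW term.

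We finish with the two covariant theories discussed in \cite{dot}. Each has one constraint, of the form $c(x)=\L^\mu x_n$. Two observations apply to both.
\begin{itemize}
\item[(i)] If $x_n$ vanishes on $\Sigma_i$, then $\ell_i\geq2\mu$. Indeed, locally $c=q(z)$ and $x_n=O(z)$, so the critical value of $q(z)-\L^\mu x_n$ in $z$ is $O(\L^{2\mu})$.
\item[(ii)] Suppose that Theorem \ref{main} applies, and that near some point the family is (\ref{moose}) times a polydisc, with $\L^\mu$ in place of $\L^4$. Then the three spheres through that point are equal in $H_5(\m,\Z)$. They lie in the image of a cyclic group, by Section \ref{strat}, and $\omega$ equals one on each.
\end{itemize}

The first theory is $SU(4)$ with three antisymmetric tensors and one flavor. Its constraint is \cite{gn1,dot}
\[
M^2\det S+b_1S^{jk}B_jB_k+b_2PR=\L^8M,
\]
where $S$ is a symmetric $3\times3$ matrix and $b_1b_2\neq0$. At a singular point Euler's identity forces $M=0$, and then the $M$ derivative of the equation is nonzero. So $\m$ is smooth.

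There are two $SU(2)$ strata, with $\nu=1,2$, and $M$ vanishes on the second \cite{dot}. By (i), (Q4) holds. Near $S={\rm diag}(1,1,0)$, let $S'$ be the upper $2\times2$ block and put $T=\det S/\det S'$. The left side becomes $T(M^2\det S'+b_1B_3^2)$ plus a nondegenerate quadric in four other variables. Factorizing the bracket gives the form (\ref{moose}), with the second stratum along the $T$ axis. By (ii), $\pi_5(\m)=\Z$.

The second theory is $SU(6)$ with a three-form $B$, a two-form $A$ and two antifundamentals $\bar Q$. We take the presentation adopted in \cite{dot} from \cite{gn1}: thirteen invariants and one constraint $c=\L^{12}x_n$, defining a smooth variety. Here $x_n$ is the flavor singlet of type $B^2A\bar Q^2$. We will not need the coefficients of $c$.

The $SU(2)$ subgroups of $SU(6)$ are labelled by partitions of six. The highest weights of $\g$ and $V$ under them are
\[
\begin{array}{c|cccccccccc}
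 &2\,1^4&2^21^2&2^3&3\,1^3&3\,2\,1&3^2&4\,1^2&4\,2&5\,1&6\\ \hline
\g&2&2&2&4&4&4&6&6&8&10\\
V&1&2&3&2&3&4&4&5&6&9
\end{array}
\]
By (\ref{char}), $V\oplus{\bf 3}$ and $\g$ have the same highest weight. This leaves $2\,1^4$, $2^21^2$ and $3^2$, and the last gives no doublets. So there are at most two strata, $\Sigma_1$ and $\Sigma_2$, with $\nu=1$ and $\nu=2$.

The three-forms on which the quartic invariant $B^4$ takes a fixed nonzero value form one orbit. We may take it to be the orbit of $e_{123}+e_{456}$, with stabilizer $SU(3)\times SU(3)$. Under this group, $A$ and $\bar Q$ give $(3,3)+3(\bar3,1)+3(1,\bar3)$. The invariants are the determinant $T$ of the bifundamental, two baryons $B_1,B_2$, and a $3\times3$ meson $M$. They satisfy the single relation $\det M=TB_1B_2$.

These twelve functions form a minimal set of generators. At fixed $B^4$, they are therefore related to the other twelve basic invariants by a graded change of coordinates.

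The only flavor singlet of type $B^2A\bar Q^2$ is the contraction of $\bar Q_1\wedge\bar Q_2$ with $J(B)\cdot A$, where $J(B)\in\mathfrak{sl}_6$ is the quadratic covariant of $B$. At our point $J(B)\propto{\rm diag}(1,1,1,-1,-1,-1)$, so $x_n\propto B_1-B_2$. Up to nonzero constants, the quantum constraint at fixed $B^4\neq0$ is thus
\begin{equation}\label{su6}
\det M-TB_1B_2=\L^{12}(B_1-B_2).
\end{equation}

A vev with $T\neq0$ leaves a diagonal $SU(3)$ with three flavors. A meson of rank one then leaves an $SU(2)$ of embedding index two. So $\Sigma_2$ exists, and an open part of it is
\[
B^4\neq0,\qquad T\neq0,\qquad B_1=B_2=0,\qquad{\rm rank}\,M=1 .
\]
Therefore $x_n$ vanishes on $\Sigma_2$, and (Q4) holds by (i). Near $T=B_1=B_2=0$, $M={\rm diag}(0,0,1)$, passing to the Schur complement of $M_{33}$ turns (\ref{su6}) into (\ref{moose}). By (ii), $\pi_5(\m)=\Z$.

The 5-connectedness reported in \cite{dot} was deduced from the Dimca-Paunescu bound \cite{dp}, which requires $\{dc=0,\ x_n=0\}$ to have dimension at most six. This set contains $\Sigma_2$, whose dimension is seven. The bound therefore gives only 4-connectedness, in agreement with our result.

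\section{Conclusions}\label{conc}

The $SU(2)$ strata of $\mc$ determine the first nontrivial cohomology group of $\m$, as well as its connectivity. A smooth QMMS supports no vortices or skyrmions, whatever the number of constraints. If the constraints respect scale matching, the five-sphere of each $SU(2)$ stratum has infinite order in $\pi_5(\m)$. For a simple gauge group, the functional $2\pi\int\omega$ is then the only WZW term up to its level.

Anomaly matching in the $SU(2)$ theory requires unit level on its five-sphere \cite{man}. Since $\omega(\delta_i)=1$ for all $i$, a single term meets this requirement on every stratum at once, including those of higher embedding index.

Two points are not settled here. We have shown that the finite group ${\cal T}$ vanishes in the cases of Corollary \ref{cor} and in the two covariant examples, but not in general. For a gauge group with several simple factors, we have shown that $H^5(\m)\neq0$ but have not computed its rank.

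\appendix
\section{Selected facts on the topology of algebraic varieties}

{\sc Lefschetz theorem} \cite{gm}. Let $X\subset{\mathbb P}^N$ be smooth and quasi-projective, and let $X_k$ be a generic linear section of dimension $k$. Then $\pi_j(X,X_k)=0$ for $j\leq k$.

{\sc Hamm's theorem} \cite{ham}. The Milnor fiber of a $k$-dimensional isolated complete intersection singularity has the homotopy type of a bouquet of $k$-spheres.

{\sc Perversity} \cite{dim}. Let $X$ be a local complete intersection of dimension $k$ and ${\mathbb F}$ a field. Then ${\mathbb F}_X[k]$ is perverse. If $\Phi$ is the vanishing cycle complex of a function on $X$, with stalks the reduced cohomology of the local Milnor fibers, then $\Phi[k-1]$ is perverse. If ${\cal F}[k]$ is perverse and $S$ is a closed subvariety, then $H^j_S({\cal F})=0$ for $j<k-\dim S$.

{\sc Gysin sequence.} For a smooth divisor $\iota:D\to X$ in a complex manifold or orbifold, there is an exact sequence
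\[
H^j(X)\to H^j(X\setminus D)\xrightarrow{\ \res\ }H^{j-1}(D)\xrightarrow{\ \iota_*\ }H^{j+1}(X).
\]

{\sc Relative Chern character.} A bounded complex of equivariant vector bundles on $U$ that is exact on an open set $U^\circ$ has a Chern character in the equivariant cohomology of the pair $(U,U^\circ)$. It is natural under pullback and unchanged by removing exact subcomplexes or quotient complexes. Its image in the cohomology of $U$ is the alternating sum of the Chern characters of the terms.

{\sc Hodge-Riemann relations} (\cite{mhp}; \cite{dcm}, Theorem 2.2.3). Let $Y$ be a projective rational homology manifold of dimension $2k$, with ample class $h$. Its cohomology equals its intersection cohomology and carries a pure Hodge structure. If $\gamma\in H^{2k}(Y)$ is a nonzero rational class of type $(k,k)$ with $h\gamma=0$, then $(-1)^k\gamma^2>0$.

\end{document}
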